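\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\ul}{\lfloor nt\rfloor}
\newcommand{\stable}{\stackrel{\mathcal L-s}{\Longrightarrow}}
\newcommand{\ucp}{\stackrel{u.c.p.}{\longrightarrow}}
\allowdisplaybreaks

\title[Deconvolved realised covariation of SPDEs]{Deconvolved realised covariation of SPDEs: optimal rates and a feasible central limit theorem}
\author{Claude}
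\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article concerns the estimation of the integrated volatility operator of a semilinear stochastic partial differential equation from high-frequency functional data. The existing central limit theory for the \textit{semigroup-adjusted realised covariation} ($SARCV$) requires the volatility to have regularity $1/2$ with respect to the semigroup. For analytic semigroups we construct a deconvolved estimator that has the same mixed Gaussian limit under regularity $1/4$, provided that the volatility is not too rough in time. Below this threshold it converges at a faster rate than the $SARCV$, and minimax lower bounds show that the threshold and the rates are optimal. For arbitrary semigroups we give a necessary and sufficient condition for the central limit theorem for the $SARCV$, which corrects the known criterion at its endpoint. Finally, we estimate the asymptotic covariance in nuclear norm and obtain confidence balls.
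\end{abstract}

\keywords{Central limit theorem, high-frequency estimation, functional data, SPDE, analytic semigroups, minimax rates}

\maketitle

\section{Introduction}

Integrated volatility describes the size and the spatial correlation of the shocks that drive a random system. We study how accurately the operator $\int_0^t\Sigma_s\,ds$, with $\Sigma_s=\sigma_s\sigma_s^*$, can be estimated for the stochastic partial differential equation (SPDE)
\begin{equation}\label{SPDE}
dY_t=(\cA Y_t+\alpha_t)\,dt+\sigma_t\,dW_t,\qquad t\in[0,T],
\end{equation}
in a separable Hilbert space $H$. The operator $\cA$ generates a known $C_0$-semigroup $\cS$, and the mild solution is observed at the times $t_i=i\Delta_n$, where $\Delta_n=1/n$.

Our starting point is the semigroup-adjusted realised covariation of Benth, Schroers and Veraart \cite{BSV22},
\[
SARCV^n_t=\sum_{i=1}^{\ul}(\tilde\Delta_i^nY)^{\otimes2},\qquad \tilde\Delta_i^nY=Y_{t_i}-\cS(\Delta_n)Y_{t_{i-1}}.
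\]
The main theorem of \cite{BSV24}, Theorem 3.5 there, asserts that $\sqrt n(SARCV^n_t-\int_0^t\Sigma_sds)$ has a mixed Gaussian limit in Hilbert--Schmidt norm under the Favard condition
\begin{equation}\label{Favard}
\int_0^T\sup_{0<h\le T}\big\|h^{-1/2}(I-\cS(h))\sigma_s\big\|_{\op}^2\,ds<\infty\quad\text{a.s.},
\end{equation}
or under a version of it in mean. The exponent $1/2$ cannot be lowered for this estimator. The reason is a bias: each shock is smoothed by the semigroup before it is observed.

We show that for parabolic equations the exponent can be halved by undoing part of this smoothing. For $m\in\mathbb N$ we define the \textit{deconvolved realised covariation} $V_t^{n,m}$ as the solution of the linear equation
\begin{equation}\label{def V}
\frac1m\sum_{k=0}^{m-1}\cS(k\Delta_n/m)\,V_t^{n,m}\,\cS(k\Delta_n/m)^*=SARCV_t^n .
\end{equation}
The choice $m=1$ returns the $SARCV$. For constant volatility and zero drift, $V^{n,m}$ has the bias that the $SARCV$ would have if the data were sampled $m$ times as often. The price is a larger variance.

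Suppose that $\cS$ is analytic and that $(I-\cS(h))\sigma_s$ and $(I-\cS(h))\Sigma_s$ have Hilbert--Schmidt norms of order $h^\gamma$ and $h^\beta$. One can always take $\beta\geq\gamma$. Under a condition on the time increments of the coefficients, our main result, Theorem \ref{T:main}, gives the rate
\[
n^{-\min\left(\frac12,\ \frac{2\beta}{1+2\beta-2\gamma}\right)},
\]
and a central limit theorem when $\beta+\gamma\ge1/2$, with little-$o$ bounds on the boundary. The $SARCV$ has the rate $n^{-\beta}$ and needs $\beta\ge1/2$. In particular, $V^{n,n}$ involves no tuning and satisfies the central limit theorem as soon as $(I-\cS(h))\sigma_s$ is of order $o(h^{1/4})$. Theorem \ref{T:lower} shows that no estimator improves on the rate or on the threshold. Neither analyticity nor the condition on the time increments can be dropped.

For arbitrary semigroups, Theorem \ref{T:SARCV} characterises when the $SARCV$ satisfies the central limit theorem. It turns out that \eqref{Favard} yields asymptotic normality of every continuous linear functional, but not convergence in Hilbert--Schmidt norm. Thus \cite[Theorem 3.5]{BSV24} needs a correction at the endpoint (Example \ref{Ex:counter}), and our proofs do not rely on it.

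The finite-dimensional theory of realised covariation can be found in \cite{BNS04,JP12}. For parabolic SPDEs, scalar volatility parameters are estimated in \cite{BT20,Chong20,HT21}, and \cite{HT21} also contains parametric lower bounds. The closest work on operator-valued volatility after \cite{BSV24} is that of Schroers \cite{S24a,S24b} and of Petersson and Schroers \cite{PS25}. The article \cite{S24a} includes jumps, proves the rate $n^{-\beta}$, and states a central limit theorem under \eqref{Favard}. The article \cite{PS25} treats self-adjoint generators and constant volatility by the unadjusted realised covariation. That method needs no knowledge of $\cA$ and allows discrete sampling in space, two issues that we do not address, but it suffers from the same bias (see Section \ref{sec:heat}). Kloster and Benth \cite{KB26} discuss the smoothing in a long-span setting, where they keep it as part of the estimand.

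Recovering a diffusion matrix from the exact discretisation of a linear equation is a classical idea in finite dimensions, and so is the aliasing that may obstruct it \cite{Ph73,HS83}. In infinite dimensions the required inverse is unbounded. The contribution of \eqref{def V} is a regularisation of it that attains the optimal rate under stochastic volatility.

Section \ref{sec:heat} illustrates the problem with the heat equation. Section \ref{sec:results} contains the limit theorems, their feasible version and the lower bounds. Section \ref{sec:outline} outlines the proofs, which are given in full in the appendices, and Section \ref{sec:conclusion} concludes.

\subsection*{Preliminaries and notation}
We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfying the usual conditions. The process $W$ is a cylindrical Wiener process on a real separable Hilbert space $U$. The coefficients $\alpha$ and $\sigma$ are predictable, with values in $H$ and in the Hilbert--Schmidt operators $L_{\rm HS}(U,H)$. With $I_i=(t_{i-1},t_i]$, the mild solution satisfies
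\[
\tilde\Delta_i^nY=\int_{I_i}\cS(t_i-s)\alpha_s\,ds+\int_{I_i}\cS(t_i-s)\sigma_s\,dW_s .
\]
We write $\cH=L_{\rm HS}(H,H)$ and $x\otimes y=\langle x,\cdot\rangle y$. The symbol $\|\cdot\|$ denotes the norm of a vector or the Hilbert--Schmidt norm of an operator. Further, $\|\cdot\|_{\op}$ and $\|\cdot\|_{\nuc}$ are the operator and nuclear norms, and $\|X\|_{L^p}=\EE[\|X\|^p]^{1/p}$. Stable convergence in law in the Skorokhod space over $[0,T]$ is denoted by $\stable$, and uniform convergence on $[0,T]$ in probability by $\ucp$. Constants $c,C>0$ may change from line to line and never depend on $n$ or $m$.

On $\cH$ we use the $C_0$-semigroup $\cT$, with generator $-\cL$, and its averages:
\[
\cT(r)B=\cS(r)B\cS(r)^*,\qquad \Phi_hB=\frac1h\int_0^h\cT(r)B\,dr .
\]
Note that $\cL\Phi_h=h^{-1}(I-\cT(h))$. For symmetric $B$ and $h\le1$, the identity $B-\cT(h)B=(I-\cS(h))B+\cS(h)B(I-\cS(h))^*$ gives
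\begin{equation}\label{sym}
\|(I-\cT(h))B\|\le C\|(I-\cS(h))B\|.
\end{equation}

\section{A motivating example: the stochastic heat equation}\label{sec:heat}

Let $\cA$ be the Dirichlet Laplacian on $H=L^2(0,1)$, with eigenfunctions $e_j(x)=\sqrt2\sin(\pi jx)$ and eigenvalues $-\lambda_j=-\pi^2j^2$. Take $Y_0=0$, $\alpha=0$ and, for a unit vector $e\in U$,
\[
\sigma=e\otimes v_p,\qquad v_p=\sum_{j\geq1}j^{-p}e_j,\qquad \tfrac12<p<\tfrac32 .
\]
Then $\|(I-\cS(h))\sigma\|\asymp h^\gamma$ with $\gamma=(2p-1)/4<1/2$, so \eqref{Favard} fails. This range includes smooth noise: $v_1$ is a multiple of $1-x$, and $\gamma=1/4$ merely because $v_1$ does not vanish on the boundary.

The $(1,j)$ entry of $\Sigma$ is $j^{-p}$. The corresponding entry of $\EE[SARCV_1^n]$ is at most $n\lambda_j^{-1}j^{-p}$. For the unadjusted realised covariation it is at most twice this bound, since $0\le\EE[\langle Y_t,e_1\rangle\langle Y_t,e_j\rangle]\le\lambda_j^{-1}j^{-p}$. Both estimators therefore miss at least half of each such entry with $\lambda_j\ge4n$, and their bias is at least
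\[
\frac12\Big(\sum_{\lambda_j\ge4n}j^{-2p}\Big)^{1/2}\asymp n^{-\gamma}.
\]

The data contain more information than this. For $\lambda_j\geq n$, the first and the $j$th coordinates of an adjusted increment have a correlation of order $(n/\lambda_j)^{1/2}$, which $n$ observations can detect until $\lambda_j$ reaches $n^2$. The estimator \eqref{def V} uses these frequencies. In the eigenbasis it reads
\[
\langle V^{n,m}_te_j,e_k\rangle=\frac{m\,(1-e^{-(\lambda_j+\lambda_k)\Delta_n/m})}{1-e^{-(\lambda_j+\lambda_k)\Delta_n}}\,\langle SARCV^n_te_j,e_k\rangle .
\]
By Theorem \ref{T:main} below, $V^{n,n}$ has the rate $n^{-\min(2\gamma,1/2)}$ and is asymptotically normal in $\cH$ for all $p>1$. For $p=1$ the rate improves from $n^{-1/4}$ to $n^{-1/2}$.

\section{Limit theorems for the $SARCV$ and its deconvolution}\label{sec:results}

We keep the integrability condition of \cite{BSV24}.

\begin{assumption}\label{As:int}
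Almost surely, $\int_0^T(\|\alpha_s\|^2+\|\sigma_s\|^4)\,ds<\infty$.
\end{assumption}

Throughout, $Z$ is a continuous $\cH$-valued process on an extension of the probability space. Conditionally on $\mathcal F$ it is centred Gaussian, with independent increments and covariance
\[
\Gamma_tB=\int_0^t\Sigma_s(B+B^*)\Sigma_s\,ds,\qquad B\in\cH .
\]

\subsection{The $SARCV$ for arbitrary semigroups}
Define the normalised error and the normalised bias
\[
X^n_t=\sqrt n\Big(SARCV_t^n-\int_0^t\Sigma_s\,ds\Big),\qquad
b^n_t=\sqrt n\sum_{i=1}^{\ul}\int_{I_i}(\cT(t_i-s)-I)\Sigma_s\,ds .
\]

\begin{theorem}\label{T:SARCV}
Let $\cS$ be any $C_0$-semigroup and let Assumption \ref{As:int} hold.
\begin{itemize}
\item[(i)] We have $X^n-b^n\stable Z$.
\item[(ii)] The following are equivalent: $X^n\stable Z$; the sequence $(X^n)$ is tight in the Skorokhod space; $b^n\ucp0$.
\item[(iii)] If $\sup_{t\le T}\|b_t^n\|=\mathcal O_p(1)$, then $\langle X^n,B\rangle\stable\langle Z,B\rangle$ for every $B\in\cH$.
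\end{itemize}
\end{theorem}

Part (i) is the auxiliary central limit theorem of \cite[Section 5]{BSV24}, for which we give a new proof. By \eqref{sym}, the conditions in (ii) hold if
\[
\int_0^T\sup_{r\le h}\|(I-\cS(r))\Sigma_s\|\,ds=o_p(h^{1/2}),\qquad h\to0 .
\]
For constant volatility they hold if and only if $\|(\Phi_{\Delta_n}-I)\Sigma\|=o(n^{-1/2})$. Since $\|(I-\cS(r))\Sigma_s\|\le\|(I-\cS(r))\sigma_s\|_{\op}\|\sigma_s\|$, condition \eqref{Favard} implies the hypothesis of (iii). It does not imply the conditions in (ii).

\begin{example}\label{Ex:counter}
Let $T=1$, let $\cS$ be the nilpotent left shift on $L^2(0,1)$, and let $\alpha=0$ and $\sigma=e\otimes\mathbf 1$, where $\mathbf 1$ is the constant function. Then $\|(I-\cS(h))\sigma\|_{\op}^2=h$ for $h\le1$, so \eqref{Favard} holds, also in mean. The operator $(I-\Phi_{\Delta_n})\Sigma$ has the kernel $(1-n(1-x\vee y))_+$. Hence
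\[
\|b_1^n\|^2=2n\int_0^{1/n}(1-u)(1-nu)^2\,du\longrightarrow\frac23,
\]
and $(X^n)$ is not tight. This contradicts \cite[Theorem 3.5]{BSV24} as stated. The proof given there treats the complement of the span of $\{e_k\otimes e_l:k,l\ge N\}$ as finite-dimensional, and so leaves the entries with $k<N\le l$ uncontrolled.
\end{example}

\subsection{Infeasible central limit theorems for the deconvolved estimator}
In this subsection $\cS$ is analytic; it need not be self-adjoint or bounded. By Lemma \ref{L:inverse}, equation \eqref{def V} then has a unique solution in $\cH$ for all $m$ and all $n\ge n_0$, where $n_0$ depends only on $\cS$.

\begin{assumption}\label{As:reg}
Let $\gamma\in[0,1/2)$ and $\beta,\eta\in(0,1/2]$. There are $K>0$, $\epsilon\in(0,1/2]$ and a nondecreasing function $\rho:(0,1]\to[0,K]$ such that, for all $h\in(0,1]$ and all $s,t\in[0,T]$ with $|t-s|\le h$,
\begin{gather}
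\|\alpha_s\|_{L^2}+\|\sigma_s\|_{L^4}\le K,\qquad \|(I-\cS(h))(\alpha_t-\alpha_s)\|_{L^2}\le Kh^\epsilon,\label{A0}\\
\|(I-\cS(h))\sigma_s\|_{L^4}\le\rho(h)h^\gamma,\label{A1}\\
\|(I-\cS(h))\Sigma_s\|_{L^1}\le\rho(h)h^\beta,\label{A2}\\
\|(I-\cS(h))(\Sigma_t-\Sigma_s)\|_{L^1}\le\rho(h)h^\eta.\label{A3}
\end{gather}
\end{assumption}

\begin{remark}
Up to constants, \eqref{A1} implies \eqref{A2} with $\beta=\gamma$, and \eqref{A2} implies \eqref{A3} with $\eta=\beta$. The drift condition holds if $\alpha$ is H\"older continuous in mean square, with any exponent.

Condition \eqref{A3} is void for constant volatility, and it holds with $\eta=1/2$ if $\Sigma$ is $1/2$-H\"older continuous in $L^1$. In general, regularity in time and in space add up. For instance, let $\sigma_s=f_s\sigma$, where $\sigma$ is a fixed operator satisfying \eqref{A2} and $f$ is a scalar process with $\EE|f_t^2-f_s^2|\le C|t-s|^{\mu}$. Then one may take $\eta=\min(\beta+\mu,1/2)$. The process $f$ may jump and may depend on $W$.
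\end{remark}

We can now state the main result. Put
\[
m_n=\Big\lceil n^{\frac{2}{1+2\beta-2\gamma}-1}\Big\rceil,\qquad V^n=V^{n,m_n},\qquad
\nu=\min\Big(\eta,\ \frac{2\beta}{1+2\beta-2\gamma}\Big).
\]

\begin{theorem}\label{T:main}
Let $\cS$ be analytic and let Assumption \ref{As:reg} hold.
\begin{itemize}
\item[(i)] For $n\ge n_0$,
\[
\EE\Big[\sup_{t\le T}\Big\|V_t^n-\int_0^t\Sigma_s\,ds\Big\|\Big]\le Cn^{-\nu},
\]
where $C$ depends only on $\cS,T,K,\epsilon,\gamma,\beta$ and $\eta$.
\item[(ii)] If $\beta+\gamma\ge1/2$ and $\eta=1/2$, then $\nu=1/2$ and, for every $B\in\cH$,
\[
\Big(\sqrt n\Big\langle V_t^n-\int_0^t\Sigma_s\,ds,B\Big\rangle\Big)_{t\in[0,T]}\stable\langle Z,B\rangle .
\]
\item[(iii)] If in addition $\rho(h)\to0$ as $h\to0$, then, as $\cH$-valued processes,
\[
\Big(\sqrt n\Big(V_t^n-\int_0^t\Sigma_s\,ds\Big)\Big)_{t\in[0,T]}\stable Z .
\]
\end{itemize}
\end{theorem}

The limit is the same as for the $SARCV$, so deconvolution costs no asymptotic variance. For $(\gamma,\beta)=(0,1/2)$ we have $m_n=1$ and recover the $SARCV$. For $\beta<\min(\eta,1/2)$ we have $\nu>\beta$. If $\beta=\gamma$, then $m_n=n$ whatever the value of $\gamma$, and $\nu=\min(\eta,2\gamma)$. The case $\beta=\gamma=1/4$ reads as follows.

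\begin{corollary}\label{C:quarter}
Let $\cS$ be analytic and let \eqref{A0} hold. Suppose that, as $h\to0$,
\begin{gather*}
\sup_s\|(I-\cS(h))\sigma_s\|_{L^4}=o(h^{1/4}),\\
\sup_{|t-s|\le h}\|(I-\cS(h))(\Sigma_t-\Sigma_s)\|_{L^1}=o(h^{1/2}).
\end{gather*}
Then $\big(\sqrt n(V^{n,n}_t-\int_0^t\Sigma_sds)\big)_{t\in[0,T]}\stable Z$.
\end{corollary}

\begin{example}
The intermediate exponents are also useful. For the Laplacian of Section \ref{sec:heat} and $\Sigma=(-\cA)^{-p}$ with $1/2<p\le3/4$, we have $\gamma=p/2-1/4$ and $\beta=p-1/4$. Lowering both exponents slightly, Theorem \ref{T:main} gives the central limit theorem for $p>2/3$. The $SARCV$ satisfies it only for $p>3/4$, and \eqref{Favard} requires $p\ge1$.
\end{example}

\subsection{Feasible central limit theorems}
To estimate $\Gamma_t$ we use the positive semidefinite operator on $\cH$
\[
\hat\Gamma_t^n=\frac n2\sum_{i=1}^{\ul-1}\Big((\tilde\Delta_{i+1}^nY)^{\otimes2}-(\tilde\Delta_i^nY)^{\otimes2}\Big)^{\otimes2}.
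\]
Up to boundary terms, this is the symmetrisation of the estimator in \cite{BSV24}. That article considers Hilbert--Schmidt consistency for c\`adl\`ag volatility and locally bounded drift. Confidence balls require the nuclear norm, and Assumption \ref{As:int} is enough.

\begin{theorem}\label{T:feasible}
Let $\cS$ be any $C_0$-semigroup, let Assumption \ref{As:int} hold, and fix $t\in(0,T]$. Then $\|\hat\Gamma_t^n-\Gamma_t\|_{\nuc}\to0$ in probability.

Suppose moreover that $\PP[\Gamma_t\neq0]>0$ and that the hypotheses of Theorem \ref{T:main}(iii) hold. For $u\in(0,1)$, let $\hat c_n$ be the $(1-u)$-quantile of the norm of an $\mathcal N(0,\hat\Gamma_t^n)$ variable. Then
\[
\PP\Big[\sqrt n\Big\|V_t^n-\int_0^t\Sigma_s\,ds\Big\|\le\hat c_n\ \Big|\ \Gamma_t\ne0\Big]\longrightarrow1-u .
\]
The same is true for the $SARCV$ under the conditions of Theorem \ref{T:SARCV}(ii).
\end{theorem}

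\subsection{Are the regularity conditions necessary?}
Let $T=1$, $U=H$, $Y_0=0$ and $\alpha=0$. Suppose that $\cA e_j=-\lambda_je_j$ for an orthonormal basis $(e_j)$, with $\lambda_j\asymp j^{2/d}$ for some $d>0$. This covers the Dirichlet Laplacian on a bounded domain in $\mathbb R^d$. Fix $K>0$ and let $\mathcal C$ be the class of deterministic volatilities that satisfy Assumption \ref{As:reg} with $\rho\equiv K$. An estimator $\hat V_n$ is any $\cH$-valued measurable function of $Y_{t_1},\dots,Y_{t_n}$.

\begin{theorem}\label{T:lower}
Let $\gamma\le\beta\le\eta$ and $\beta\le2\gamma+d/4$.
\begin{itemize}
\item[(i)] There is $c>0$ such that, for all $n$,
\[
\inf_{\hat V_n}\ \sup_{\sigma\in\mathcal C}\ \PP\Big[\Big\|\hat V_n-\int_0^1\Sigma_s\,ds\Big\|\ge cn^{-\nu}\Big]\ge\frac18 .
\]
\item[(ii)] If $\beta+\gamma<1/2$, then for every sequence of estimators there is one constant volatility $\sigma\in\mathcal C$ for which $\sqrt n\|\hat V_n-\Sigma\|$ is not bounded in probability.
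\end{itemize}
\end{theorem}

The restriction $\beta\le2\gamma+d/4$ is automatic if $d\ge2$ or $\beta=\gamma$. Together with Theorem \ref{T:main}(i), part (i) identifies $n^{-\nu}$ as the minimax rate. Part (ii) rules out a $\sqrt n$-central limit theorem below the threshold, even without uniformity in $\sigma$. If no regularity in time is assumed, that is, if $\eta=\beta$, then $\nu=\beta$ and the rate of the $SARCV$ cannot be improved.

\begin{remark}[Analyticity cannot be dropped]
Let $\cS$ be the shift on $L^2(\mathbb R/\mathbb Z)$, and let $\sigma_\pm=e\otimes v_\pm$ with $v_\pm(x)=1\pm n^{-\gamma}\cos(2\pi nx)$. Both volatilities are constant and satisfy \eqref{A1}, with a constant that does not depend on $n$. The cosine averages to zero over a sampling interval, so $\Phi_{\Delta_n}\Sigma_+=\Phi_{\Delta_n}\Sigma_-$ and the observations have the same law. Yet $\|\Sigma_+-\Sigma_-\|=2n^{-\gamma}$. For this semigroup, no estimator has a uniform rate better than $n^{-\gamma}$.
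\end{remark}

\section{Outline of the proofs}\label{sec:outline}

Write $\Delta=\Delta_n$ and $\delta=\Delta/m$, and let $\Psi$ be the inverse of $\frac1m\sum_{k<m}\cT(k\delta)$, so that $V^{n,m}=\Psi\,SARCV^n$. Set
\begin{align*}
Z^n_t&=\sqrt n\sum_{i=1}^{\ul}\Big((\tilde\Delta_i^nY)^{\otimes2}-\int_{I_i}\cT(t_i-s)\Sigma_s\,ds\Big),\\
B^n_t&=\sum_{i=1}^{\ul}\int_0^\Delta(\Psi\cT(r)-I)\Sigma_{t_i-r}\,dr,\qquad
E^n_t=\sqrt n\int_{\ul/n}^t\Sigma_s\,ds .
\end{align*}
Then
\begin{equation}\label{decomp}
\sqrt n\Big(V_t^{n,m}-\int_0^t\Sigma_s\,ds\Big)=Z_t^n+(\Psi-I)Z^n_t+\sqrt n\,B^n_t-E^n_t .
\end{equation}
The last term is negligible, since by the Cauchy--Schwarz inequality
\begin{equation}\label{edge}
\sup_t\|E_t^n\|^2\le\sup_{0\le t-s\le\Delta}\int_s^t\|\sigma_u\|^4\,du\longrightarrow0\quad\text{a.s.}
\end{equation}
The other terms are treated in three steps.
\begin{itemize}
\item[(a)] The process $Z^n$ is a quadratic form in the coefficients. A bilinear estimate that is uniform in $n$ reduces $Z^n\stable Z$ to the finite-dimensional theorem.
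\item[(b)] The operator $\Psi$ equals $m(I-\cT(\delta))$ plus a uniformly bounded operator that tends strongly to $I$. The first summand acts on one tensor factor at a time, so the same bilinear estimate bounds its contribution by $\sqrt m\,\delta^\gamma$, up to a negligible drift term.
\item[(c)] The identity $\Psi\Phi_\Delta=\Phi_\delta$ leaves a bias of order $\delta^\beta$ when $\Sigma$ is frozen on each sampling interval. Freezing costs $\Delta^\eta$.
\end{itemize}
The choice of $m_n$ balances (b) and (c). The lower bounds use Assouad's method \cite[Chapter 2]{Tsy09}, applied to the signs of the covariances between the first mode and a block of modes at frequency $1/\delta$.

\section{Conclusion}\label{sec:conclusion}

For constant volatility and zero drift, the results can be summarised in terms of $p(h)=\|(I-\cS(h))\sigma\|$.
\begin{itemize}
\item[(i)] If $p(h)=o(h^{1/2})$, the $SARCV$ is asymptotically normal in $\cH$ for every semigroup.
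\item[(ii)] If $p(h)=\mathcal O(h^{1/2})$, this remains true for all continuous linear functionals, but may fail in norm.
\item[(iii)] If $\cS$ is analytic and $p(h)=o(h^{1/4})$, then $V^{n,n}$ is asymptotically normal in $\cH$.
\item[(iv)] If $\cS$ is analytic and $p(h)=\mathcal O(h^\gamma)$ with $0<\gamma\le1/4$, then $V^{n,n}$ has the rate $n^{-2\gamma}$, which is optimal for the heat equation.
\end{itemize}
We have assumed a known semigroup and fully observed curves. Extensions to an estimated generator, to discrete sampling in space and to jumps in $Y$ are left open, as is a data-driven choice of $m$ when $\beta>\gamma$.

\begin{thebibliography}{99}
\bibitem{BNS04} O.~E. Barndorff-Nielsen and N. Shephard, Econometric analysis of realized covariation, \emph{Econometrica} 72 (2004), 885--925.
\bibitem{BSV22} F.~E. Benth, D. Schroers and A.~E.~D. Veraart, A weak law of large numbers for realised covariation in a Hilbert space setting, \emph{Stochastic Process. Appl.} 145 (2022), 241--268.
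\bibitem{BSV24} F.~E. Benth, D. Schroers and A.~E.~D. Veraart, A feasible central limit theorem for realised covariation of SPDEs in the context of functional data, \emph{Ann. Appl. Probab.} 34 (2024). Statements and numbering refer to arXiv:2205.03927.
\bibitem{BT20} M. Bibinger and M. Trabs, Volatility estimation for stochastic PDEs using high-frequency observations, \emph{Stochastic Process. Appl.} 130 (2020), 3005--3052.
\bibitem{Chong20} C. Chong, High-frequency analysis of parabolic stochastic PDEs, \emph{Ann. Statist.} 48 (2020), 1143--1167.
\bibitem{EN00} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.
\bibitem{EK86} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{Ha06} M. Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, 2006.
\bibitem{HS83} L.~P. Hansen and T.~J. Sargent, The dimensionality of the aliasing problem in models with rational spectral densities, \emph{Econometrica} 51 (1983), 377--387.
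\bibitem{HT21} F. Hildebrandt and M. Trabs, Parameter estimation for SPDEs based on discrete observations in time and space, \emph{Electron. J. Stat.} 15 (2021), 2716--2776.
\bibitem{JP12} J. Jacod and P. Protter, \emph{Discretization of Processes}, Springer, 2012.
\bibitem{KB26} T.~K. Kloster and F.~E. Benth, The fine structure of electricity price volatility, arXiv:2605.13320.
\bibitem{PS25} A. Petersson and D. Schroers, Nonparametric inference for noise covariance kernels in parabolic SPDEs using space-time infill-asymptotics, arXiv:2508.20947.
\bibitem{Ph73} P.~C.~B. Phillips, The problem of identification in finite parameter continuous time models, \emph{J. Econometrics} 1 (1973), 351--362.
\bibitem{PS70} R.~T. Powers and E. St{\o}rmer, Free states of the canonical anticommutation relations, \emph{Comm. Math. Phys.} 16 (1970), 1--33.
\bibitem{S24a} D. Schroers, Robust functional data analysis for stochastic evolution equations in infinite dimensions, arXiv:2401.16286.
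\bibitem{S24b} D. Schroers, Dynamically consistent analysis of realized covariations in term structure models, arXiv:2406.19412.
\bibitem{Tsy09} A.~B. Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.
\end{thebibliography}

\appendix

\section{Technical tools}

We use the notation of Section \ref{sec:outline}. Sums over $i$ without stated limits run from $1$ to $\lfloor nT\rfloor$.

\subsection{Localisation}
If two pairs of coefficients agree up to a stopping time $\tau$, then their adjusted increments and their processes $\Gamma$ agree on $\{\tau\ge T\}$. Under Assumption \ref{As:int} we may stop when $\int_0^t(\|\alpha_s\|^2+\|\sigma_s\|^4)ds$ reaches $k$, set the coefficients to zero afterwards, and let $k\to\infty$. When proving stable convergence or convergence in probability, we may therefore assume that this integral is bounded. For the same reason, parts (ii) and (iii) of Theorem \ref{T:main} only require Assumption \ref{As:reg} after localisation.

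\subsection{A bilinear estimate}
Let $c=(f,g)$ be a pair of predictable processes with values in $H$ and $L_{\rm HS}(U,H)$. Define
\begin{gather*}
F_i=\int_{I_i}f_s\,ds,\qquad M_i=\int_{I_i}g_s\,dW_s,\qquad \xi_i(c)=F_i+M_i,\\
k_i^4=\EE\Big[\Big(\int_{I_i}\|g_s\|^2ds\Big)^2\Big],\qquad
|c|_n=\Big(n\sum_i\|F_i\|_{L^2}^2\Big)^{1/2}+\Big(n\sum_ik_i^4\Big)^{1/4}.
\end{gather*}
By the Cauchy--Schwarz inequality,
\[
|c|_n\le|c|:=\Big(\EE\int_0^T\|f_s\|^2ds\Big)^{1/2}+\Big(\EE\int_0^T\|g_s\|^4ds\Big)^{1/4}.
\]
For two such pairs, consider the bilinear expression
\[
Z^n_t(c,c')=\sqrt n\sum_{i=1}^{\ul}\Big(\xi_i(c)\otimes\xi_i(c')-\int_{I_i}g'_sg_s^*\,ds\Big).
\]
Let $c^n=(\alpha^n,\sigma^n)$, where $\alpha_s^n=\cS(t_i-s)\alpha_s$ and $\sigma^n_s=\cS(t_i-s)\sigma_s$ for $s\in I_i$. Then $\xi_i(c^n)=\tilde\Delta_i^nY$ and $Z^n=Z^n(c^n,c^n)$.

\begin{lemma}\label{L:bilinear}
If $|c|,|c'|<\infty$, then $\EE[\sup_{t\le T}\|Z_t^n(c,c')\|]\le C|c|_n|c'|_n$, where $C$ depends only on $T$.
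\end{lemma}

\begin{proof}
By the It\^o isometry, the variables $\zeta_i=M_i\otimes M_i'-\int_{I_i}g_s'g_s^*ds$ are martingale differences in $\cH$. The Burkholder--Davis--Gundy inequality gives $\|M_i\|_{L^4}\le Ck_i$, and hence $\|\zeta_i\|_{L^2}\le Ck_ik_i'$. By Doob's inequality and orthogonality,
\[
\EE\Big[\sup_{t\le T}\Big\|\sqrt n\sum_{i\le\ul}\zeta_i\Big\|^2\Big]\le Cn\sum_ik_i^2k_i'^2\le C|c|_n^2|c'|_n^2 .
\]
The remaining summands are $F_i\otimes\xi_i(c')+M_i\otimes F_i'$. We have $\sum_i\|M_i\|_{L^2}^2\le\sum_ik_i^2\le\sqrt T|c|_n^2$, and likewise $\sum_i\|\xi_i(c')\|_{L^2}^2\le C|c'|_n^2$. The Cauchy--Schwarz inequality now gives
\[
\sqrt n\sum_i\EE\big[\|F_i\|\|\xi_i(c')\|+\|M_i\|\|F_i'\|\big]\le C|c|_n|c'|_n.\qedhere
\]
\end{proof}

\subsection{Estimates for analytic semigroups}
Let $\cS$ be analytic. Then so is $\cT$, because on the complexification it extends to $\cT(z)B=\cS(z)B\cS(\bar z)^*$. We use two standard facts \cite[Section II.4.a]{EN00}. First, $\|\cA\cS(r)\|_{\op}+\|\cL\cT(r)\|_{\op}\le C/r$ for $r\in(0,2]$. Second, there are $\omega\ge0$ and $\vartheta\in(0,\pi/2)$ such that
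\begin{equation}\label{resolvent}
\|(z-\cL)^{-1}\|_{\op}\le\frac C{|z+\omega|}\qquad\text{if } z\neq-\omega\text{ and }|\arg(z+\omega)|\ge\vartheta .
\end{equation}

\begin{lemma}\label{L:inverse}
There is $n_0$ such that, for all $n\ge n_0$ and all $m$, the operator $\mathcal K=\frac1m\sum_{k=0}^{m-1}\cT(k\delta)$ has a bounded inverse
\[
\Psi=m(I-\cT(\delta))+G,\qquad \|G\|_{\op}\le C .
\]
Moreover, $\Psi\Phi_\Delta=\Phi_\delta$, and for $B\in D(\cL)$,
\begin{equation}\label{consistency}
\|(G-I)B\|+\|(\Psi-I)B\|\le C\Delta\|\cL B\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon=\min(1,\cot\vartheta)$ and $\Lambda=\{z:|\arg(z+\varepsilon)|<\vartheta\}$. Then $0\in\Lambda$, and $\bar\Lambda$ meets the imaginary axis within $i[-1,1]$. Choose $n_0$ with $\omega/n_0\le\varepsilon/2$. By \eqref{resolvent}, the spectrum of $\Delta\cL$ lies in $\Lambda$, and $\|(z-\Delta\cL)^{-1}\|_{\op}\le C$ on $\partial\Lambda$, uniformly in $n\ge n_0$.

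The function
\[
g_m(z)=\frac{m(1-e^{-z/m})}{e^z-1},\qquad g_m(0)=1,
\]
is holomorphic near $\bar\Lambda$. On $\bar\Lambda$ we have $|m(1-e^{-z/m})|\le e|z|$ and $|z/(e^z-1)|\le Ce^{-c|z|}$. Hence $|g_m(z)|\le Ce^{-c|z|}$ uniformly in $m$, and
\[
G=\frac1{2\pi i}\int_{\partial\Lambda}g_m(z)(z-\Delta\cL)^{-1}dz
\]
satisfies $\|G\|_{\op}\le C$. This Dunford calculus is multiplicative, and it maps $e^{-rz/\Delta}$ to $\cT(r)$ for $r>0$; see \cite[Chapters 2 and 3]{Ha06}. Since $\frac1m\sum_{k<m}e^{-kz/m}g_m(z)=e^{-z}$, we obtain $\mathcal KG=\cT(\Delta)$. Telescoping gives $\mathcal K\,m(I-\cT(\delta))=I-\cT(\Delta)$. All these operators commute, so $\Psi=\mathcal K^{-1}$. In particular, $\Psi$ and $G$ preserve the real space $\cH$.

Splitting $[0,\Delta]$ into $m$ equal parts shows that $\Phi_\Delta=\mathcal K\Phi_\delta$. Finally, Cauchy's formula for $g_m(0)$ gives, for $B\in D(\cL)$,
\[
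(G-I)B=\frac1{2\pi i}\int_{\partial\Lambda}\frac{g_m(z)}z(z-\Delta\cL)^{-1}\Delta\cL B\,dz,
\]
while $m(I-\cT(\delta))B=\Delta\Phi_\delta\cL B$. This proves \eqref{consistency}.
\end{proof}

For $r\in(0,1]$ put
\[
\bar\rho(r)=r^{1/2}+\sum_{k\ge0}2^{-k/2}\rho(2^kr\wedge1).
\]
This function is bounded and nondecreasing, and $\bar\rho\ge\rho$. If $\rho(0+)=0$, then $\bar\rho(0+)=0$.

\begin{lemma}\label{L:smoothing}
Let $(R,L)$ be $(\cS,-\cA)$ or $(\cT,\cL)$, and let $x$ be a random element of a space on which $R$ acts, with $\cS$ acting on $L_{\rm HS}(U,H)$ by composition. Let $p\ge1$, $\mu\in[0,1/2]$ and $r\in(0,1]$. If $\|x\|_{L^p}\le C$ and $\|(I-R(h))x\|_{L^p}\le C\rho(h)h^\mu$ for all $h\in[r,1]$, then
\[
\|LR(r)x\|_{L^p}\le C\bar\rho(r)r^{\mu-1}.
\]
\end{lemma}

\begin{proof}
Let $l$ be the least integer with $2^lr>1$. Then
\[
R(r)=R(2^lr)+\sum_{k=0}^{l-1}R(2^kr)(I-R(2^kr)).
\]
Applying $L$ gives $\|LR(r)x\|_{L^p}\le C+C\sum_{k<l}(2^kr)^{\mu-1}\rho(2^kr)$. The claim follows because $\mu\le1/2$.
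\end{proof}

\subsection{Negligible remainders}
A sequence of $\cH$-valued processes is \textit{compactly contained} if, for each $\varepsilon>0$, there is a compact set that contains the whole range of each process with probability at least $1-\varepsilon$. Tight sequences in the Skorokhod space have this property \cite[Remark 3.7.3]{EK86}.

\begin{lemma}\label{L:remainder}
Let $\cS$ be any $C_0$-semigroup, and suppose that $\Phi_hR^n\ucp0$ for each $h\in(0,1]$.
\begin{itemize}
\item[(i)] If $\sup_t\|R_t^n\|=\mathcal O_p(1)$, then $\langle R^n,B\rangle\ucp0$ for each $B\in\cH$.
\item[(ii)] If $(R^n)$ is compactly contained, then $R^n\ucp0$.
\end{itemize}
\end{lemma}

\begin{proof}
As $h\to0$, both $\Phi_h$ and $\Phi_h^*$ converge to $I$ strongly, and hence uniformly on compact sets. For (i) use $\langle R^n,B\rangle=\langle\Phi_hR^n,B\rangle+\langle R^n,(I-\Phi_h^*)B\rangle$. For (ii) use $R^n=\Phi_hR^n+(I-\Phi_h)R^n$. In both cases let $n\to\infty$ and then $h\to0$.
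\end{proof}

\section{Proofs of the central limit theorems}

We use the following form of \cite[Theorem 5.4.2]{JP12}: if $H$ is finite-dimensional, $\cS\equiv I$ and Assumption \ref{As:int} holds, then $Z^n\stable Z$.

\begin{proof}[Proof of Theorem \ref{T:SARCV}]
(i) Since $X^n-b^n=Z^n-E^n$, by \eqref{edge} it suffices to show that $Z^n\stable Z$. After localisation, $c=(\alpha,\sigma)$ satisfies $|c|<\infty$. Let $\Pi_N$ be the projection onto the first $N$ vectors of an orthonormal basis of $H$. Strong continuity and dominated convergence give $|c^n-c|\to0$ and $|\Pi_Nc-c|\to0$. By bilinearity and Lemma \ref{L:bilinear},
\[
\limsup_{n\to\infty}\EE\Big[\sup_t\|Z_t^n-Z^n_t(\Pi_Nc,\Pi_Nc)\|\Big]\le C|c|\,|c-\Pi_Nc|\longrightarrow0\quad(N\to\infty).
\]

The limit can be realised as $Z=\int_0^\cdot\Theta_s\,dW'_s$. Here $W'$ is a cylindrical Wiener process on $L_{\rm HS}(U,U)$ that is independent of $\mathcal F$, and $\Theta_sB=2^{-1/2}\sigma_s(B+B^*)\sigma_s^*$. Indeed, $\|\Theta_s\|\le\sqrt2\|\sigma_s\|^2$ and $\Theta_s\Theta_s^*B=\Sigma_s(B+B^*)\Sigma_s$. The finite-dimensional theorem gives $Z^n(\Pi_Nc,\Pi_Nc)\stable\Pi_NZ\Pi_N$. Moreover, $\Pi_NZ\Pi_N\to Z$ uniformly on $[0,T]$ almost surely, because $Z$ is continuous.

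Combining these three approximations, we get $\EE[\chi\phi(Z^n)]\to\EE[\chi\phi(Z)]$ for every bounded $\mathcal F$-measurable $\chi$ and every bounded Lipschitz function $\phi$ on the Skorokhod space. This is the asserted stable convergence.

(ii) and (iii). We have $\|(\cT(r)-I)\Phi_h\|_{\op}\le Cr/h$, and so
\[
\sup_t\|\Phi_hb_t^n\|\le Cn^{-1/2}h^{-1}\int_0^T\|\Sigma_s\|\,ds\longrightarrow0 .
\]
Part (iii) now follows from (i) and Lemma \ref{L:remainder}(i). If $(X^n)$ is tight, then $b^n=X^n-(X^n-b^n)$ is compactly contained by (i), and Lemma \ref{L:remainder}(ii) gives $b^n\ucp0$. In turn, $b^n\ucp0$ implies $X^n\stable Z$ by (i), and convergence implies tightness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assumption \ref{As:reg} implies Assumption \ref{As:int} and $|c^n|\le C$. Hence $Z^n\stable Z$, and the expectations of $\sup_t\|Z^n_t\|$ and $\sup_t\|E^n_t\|$ are bounded. We estimate the other terms in \eqref{decomp} for general $m$, using
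\[
(\Psi-I)Z^n=(G-I)Z^n+m(I-\cT(\delta))Z^n .
\]

\emph{Step 1: the bounded part.} The operators $G-I$ are uniformly bounded. By \eqref{consistency} and the density of $D(\cL)$, they tend to zero strongly, and hence uniformly on compact sets. Since $(Z^n)$ is compactly contained,
\begin{equation}\label{step1}
(G-I)Z^n\ucp0,\qquad \EE\Big[\sup_t\|(G-I)Z_t^n\|\Big]\le C .
\end{equation}

\emph{Step 2: the unbounded part.} Put $D=m(I-\cS(\delta))$. Since $\cT(\delta)Z^n=Z^n(\cS(\delta)c^n,\cS(\delta)c^n)$, bilinearity gives
\[
m(I-\cT(\delta))Z^n=Z^n(Dc^n,c^n)+Z^n(\cS(\delta)c^n,Dc^n).
\]
By Lemma \ref{L:bilinear}, the expected supremum of its norm is at most $C|Dc^n|_n$. We bound the two parts of $|Dc^n|_n$, using that $\|Dx\|\le C\Delta\|\cA x\|$ for $x\in D(\cA)$.

For the volatility, \eqref{A1} and Lemma \ref{L:smoothing} give
\[
\|D\cS(r)\sigma_s\|_{L^4}\le C\bar\rho(\Delta)\min\big(m\delta^\gamma,\ \Delta r^{\gamma-1}\big),\qquad0<r\le\Delta .
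\]
We use the first bound for $r\le\delta$ and the second for $r>\delta$. Since $\gamma<1/2$, Minkowski's inequality shows that the quantities $k_i$ of the pair $Dc^n$ satisfy
\[
k_i^2\le\int_0^\Delta\|D\cS(r)\sigma_{t_i-r}\|_{L^4}^2\,dr\le C\bar\rho(\Delta)^2\,\Delta\,m\delta^{2\gamma}.
\]
Therefore $(n\sum_ik_i^4)^{1/4}\le C\bar\rho(\Delta)\sqrt m\,\delta^\gamma$.

For the drift, we use $(I-\cS(\delta))\int_0^\Delta\cS(r)dr=(I-\cS(\Delta))\int_0^\delta\cS(r)dr$ to write
\[
F_i=\int_0^\Delta D\cS(r)(\alpha_{t_i-r}-\alpha_{t_i})\,dr+m\int_0^\delta\cS(r)(I-\cS(\Delta))\alpha_{t_i}\,dr .
\]
By \eqref{A0} and Lemma \ref{L:smoothing} with constant $\rho$, the first integrand has $L^2$-norm at most $C\Delta r^{\epsilon-1}$. In the second term, \eqref{A0} allows us to replace $\alpha_{t_i}$ by $\alpha_s$, for any $s\in I_i$, at a cost of $C\Delta^{1+\epsilon}$. Thus
\[
\|F_i\|_{L^2}\le C\Delta\big(\Delta^\epsilon+\|(I-\cS(\Delta))\alpha_s\|_{L^2}\big),\qquad s\in I_i .
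\]
Averaging the square over $s\in I_i$ and summing, we obtain
\[
n\sum_i\|F_i\|_{L^2}^2\le C\varepsilon_n^2,\qquad\varepsilon_n^2:=\Delta^{2\epsilon}+\int_0^T\|(I-\cS(\Delta))\alpha_s\|_{L^2}^2\,ds .
\]
Here $\varepsilon_n\le C$, and $\varepsilon_n\to0$ by dominated convergence. Altogether,
\begin{equation}\label{step2}
\EE\Big[\sup_t\|m(I-\cT(\delta))Z_t^n\|\Big]\le C\big(\bar\rho(\Delta)\sqrt m\,\delta^\gamma+\varepsilon_n\big).
\end{equation}

\emph{Step 3: the bias.} Let $x_{i,r}=\Sigma_{t_i-r}-\Sigma_{t_i}$. Since $\Psi\Phi_\Delta=\Phi_\delta$, the $i$th summand of $B^n$ equals
\[
\Delta(\Phi_\delta-I)\Sigma_{t_i}+\int_0^\Delta(\Psi\cT(r)-I)x_{i,r}\,dr .
\]
By \eqref{sym} and \eqref{A2}, the first term has $L^1$-norm at most $C\Delta\rho(\delta)\delta^\beta$. By \eqref{sym} and \eqref{A3}, we have $\|(I-\cT(h))x_{i,r}\|_{L^1}\le C\rho(h)h^\eta$ for all $h\in[r,1]$. Hence \eqref{consistency} and Lemma \ref{L:smoothing} give
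\begin{align*}
\|(\Psi\cT(r)-I)x_{i,r}\|_{L^1}&\le C\Delta\|\cL\cT(r)x_{i,r}\|_{L^1}+\|(\cT(r)-I)x_{i,r}\|_{L^1}\\
&\le C\bar\rho(\Delta)\,\Delta r^{\eta-1}.
\end{align*}
Integrating over $r$ and summing over $i$ yields
\begin{equation}\label{step3}
\EE\Big[\sup_t\|B_t^n\|\Big]\le C\bar\rho(\Delta)(\delta^\beta+\Delta^\eta).
\end{equation}

\emph{Step 4: conclusion.} For $m=m_n$ we have $\delta\asymp\Delta^{2/(1+2\beta-2\gamma)}$, and therefore
\[
\Delta^{1/2}\sqrt m\,\delta^\gamma=\Delta\delta^{\gamma-1/2}\asymp\delta^\beta\asymp\Delta^{2\beta/(1+2\beta-2\gamma)} .
\]
Since $\eta\le1/2$, part (i) follows from \eqref{decomp} and \eqref{step1}--\eqref{step3}.

Now let $\beta+\gamma\ge1/2$ and $\eta=1/2$, so that $\nu=1/2$. Put $R^n=(\Psi-I)Z^n+\sqrt nB^n$. If $\rho(0+)=0$, then $\bar\rho(\Delta)\to0$, and \eqref{step1}--\eqref{step3} give $R^n\ucp0$. This proves (iii).

Without this hypothesis, the same bounds give $\sup_t\|R_t^n\|=\mathcal O_p(1)$. By \eqref{consistency}, we have $\|(\Psi\cT(r)-I)\Phi_h\|_{\op}\le C\Delta/h$ for $0\le r\le\Delta$. Since $\Phi_h$ commutes with $\Psi$ and $\cT$,
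\[
\sup_t\|\Phi_hR_t^n\|\le\frac{C\Delta}h\Big(\sup_t\|Z_t^n\|+\sqrt n\int_0^T\|\Sigma_s\|\,ds\Big)\longrightarrow0
\]
in probability. Lemma \ref{L:remainder}(i) now proves (ii).
\end{proof}

\section{Remaining proofs}

\begin{proof}[Proof of Theorem \ref{T:feasible}]
We localise. Let $\hat\Gamma^n_t(c)$ be the estimator built from the variables $\xi_i(c)$, and put $q_n(c)=(n\sum_i\|\xi_i(c)\|^4)^{1/4}$. The inequality $\|x^{\otimes2}-y^{\otimes2}\|_{\nuc}\le\|x-y\|(\|x\|+\|y\|)$, applied in $\cH$ and in $H$, together with H\"older's inequality gives
\begin{equation}\label{Gamma Lipschitz}
\|\hat\Gamma_t^n(c)-\hat\Gamma_t^n(c')\|_{\nuc}\le Cq_n(c-c')\big(q_n(c)+q_n(c')\big)^3 .
\end{equation}
The functional $q_n$ is subadditive. By the Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities,
\[
q_n(\alpha^n,0)^4\le C\Delta\Big(\int_0^T\|\alpha_s\|^2ds\Big)^2\to0,\qquad\EE[q_n(0,g)^4]\le C\,\EE\int_0^T\|g_s\|^4ds .
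\]

Let $N,N'$ be independent cylindrical standard Gaussian variables on $U$, independent of $\mathcal F$. The Gaussian fourth moment formula gives
\[
\Gamma_t=\frac12\int_0^t\EE\Big[\big((\sigma_sN)^{\otimes2}-(\sigma_sN')^{\otimes2}\big)^{\otimes2}\,\Big|\,\mathcal F\Big]ds .
\]
Hence $\Gamma_t$, as a function of $\sigma$, satisfies the analogue of \eqref{Gamma Lipschitz} with the norm of $L^4([0,T];L_{\rm HS}(U,H))$ in place of $q_n$.

Recall that $|c^n-c|\to0$. Bounded elementary processes whose values have their range in a fixed finite-dimensional subspace are dense among the predictable processes in $L^4(\Omega\times[0,T];L_{\rm HS}(U,H))$. It therefore suffices to prove that $\hat\Gamma_t^n(0,g)$ converges to the operator $\Gamma_t$ associated with $g$, for each such process $g$. On an interval where $g$ is constant, the variables $\sqrt n\,\xi_i(0,g)$ are independent $\mathcal N(0,gg^*)$, conditionally on the past at the left endpoint. The finitely many summands that meet a breakpoint are $\mathcal O_p(1/n)$. The claim follows from the weak law of large numbers for $1$-dependent variables and the formula for $\Gamma_t$ above.

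For the second assertion we use the inequality $\|P^{1/2}-Q^{1/2}\|^2\le\|P-Q\|_{\nuc}$ for positive nuclear operators \cite{PS70}. It shows that $\mathcal N(0,Q)$ depends weakly continuously on $Q$ in nuclear norm. For $Q\ne0$, the norm of an $\mathcal N(0,Q)$ variable has a continuous distribution function that is strictly increasing on $[0,\infty)$. Hence, on $\{\Gamma_t\neq0\}$, the quantile $\hat c_n$ converges in probability to the $\mathcal F$-conditional $(1-u)$-quantile of $\|Z_t\|$. By stability, the normalised error and $\hat c_n$ converge jointly in law on this event, which gives the stated coverage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
The observations and the adjusted increments determine each other. For deterministic $\sigma$, the increments are independent and centred Gaussian. We use the following consequence of $\lambda_j\asymp j^{2/d}$: for $\ell\ge1$ and $1\le N\le2\ell^{d/2}$, there are $N$ indices $j\ge2$ with $\ell\le\lambda_j\le C\ell$. Below, $c_0>0$ is a small constant that depends on $K$.

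\emph{Step 1: the bound $n^{-\eta}$.} Choose $j\ge2$ with $n\le\lambda_j\le Cn$, and put
\[
v=c_0(e_1+n^{-\eta}e_j),\qquad w=\cS(\Delta/2)v .
\]
Let $\sigma_s=\sqrt2\,e_1\otimes v$ on the first half of each $I_i$, and $\sigma_s=0$ otherwise. Let $\sigma_s'=\sqrt2\,e_1\otimes w$ on the second half of each $I_i$, and $\sigma'_s=0$ otherwise. We have
\[
\|(I-\cS(h))v\|\le c_0\big(\lambda_1h+n^{-\eta}\min(1,Cnh)\big)\le Cc_0h^\eta,
\]
and the same bound holds for $w$. Since $\gamma\le\beta\le\eta$, both volatilities belong to $\mathcal C$ if $c_0$ is small.

In both models the increments have the covariance $2\int_{\Delta/2}^\Delta\cT(r)v^{\otimes2}dr$, so the observations have the same law. The integrated volatilities are $v^{\otimes2}$ and $w^{\otimes2}$, and their $(1,j)$ entries differ by at least $c_0^2(1-e^{-1/2})n^{-\eta}$. In one of the two models, any estimator has an error of at least half this distance with probability at least $1/2$.

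\emph{Step 2: a family of constant volatilities.} For each $n$, and for a constant $\kappa\in(0,1/2]$ to be fixed below, define
\[
\ell=n^{\frac2{1+2\beta-2\gamma}}\ge n,\quad N=\big\lceil\ell^{(2\beta-4\gamma)_+}\big\rceil,\quad q=\frac{\ell^{-2\gamma}}N,\quad\theta=\frac{\kappa\ell^{-\beta}}{\sqrt N}.
\]
The hypotheses on the exponents give
\begin{equation}\label{block}
N\le2\ell^{d/2},\qquad N\theta^2/q\le2\kappa^2\le\tfrac12,\qquad\max(q,\theta)\sqrt N\le\ell^{-\beta}.
\end{equation}
Let $J_n$ be a set of $N$ indices $j\geq2$ with $\ell\le\lambda_j\le C\ell$. For signs $\tau_j\in\{-1,1\}$, set
\[
P_{n,\tau}=\sum_{j\in J_n}\big(q\,e_j^{\otimes2}+\theta\tau_j(e_1\otimes e_j+e_j\otimes e_1)\big).
\]
Let $\mathcal M\subset\mathbb N$ be such that the sets $J_n$, $n\in\mathcal M$, are disjoint. For weights $w_n>0$ with $\sum_{n\in\mathcal M}w_n\le1$, put
\[
Q_\tau=c_0^2\Big(e_1^{\otimes2}+\sum_{n\in\mathcal M}w_nP_{n,\tau}\Big).
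\]
By the second inequality in \eqref{block}, each $e_1^{\otimes2}+P_{n,\tau}$ is positive semidefinite. Hence so is $Q_\tau$, and its trace is at most $2c_0^2$.

Take $\sigma=Q_\tau^{1/2}$. With $\ell$ depending on the summation index,
\begin{align*}
\|(I-\cS(h))\sigma\|^2&\le c_0^2\Big(\lambda_1^2h^2+\sum_{n\in\mathcal M}w_n\min(1,C\ell h)^2\ell^{-2\gamma}\Big)\le Cc_0^2h^{2\gamma},\\
\|(I-\cS(h))Q_\tau\|&\le c_0^2\Big(2\lambda_1h+2\sum_{n\in\mathcal M}w_n\min(1,C\ell h)\ell^{-\beta}\Big)\le Cc_0^2h^\beta .
\end{align*}
Condition \eqref{A3} is void, so $\sigma\in\mathcal C$ if $c_0$ is small.

\emph{Step 3: the signs cannot be recovered.} Fix $n\in\mathcal M$, and let $\PP_\tau$ be the law of the $n$ increments. With $\varphi(x)=\int_0^\Delta e^{-rx}dr$, the covariance of one increment has the entries $\varphi(\lambda_j+\lambda_k)\langle Q_\tau e_j,e_k\rangle$. Normalise its nonzero coordinates to unit variance, which does not involve $\tau$, and call them $x_j$. The variables $x_j$ with $j\ne1$ are independent and standard normal. Conditionally on them,
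\[
x_1\sim\mathcal N\Big(\sum_j\tau_jr_jx_j,\ 1-\sum_jr_j^2\Big),\qquad
r_j^2=\frac{w\theta^2}{q}\,\frac{\varphi(\lambda_1+\lambda_j)^2}{\varphi(2\lambda_1)\varphi(2\lambda_j)},
\]
where $w$, $\theta$ and $q$ belong to the block containing $j$. The last fraction is at most $1$ by the Cauchy--Schwarz inequality, so \eqref{block} gives $\sum_jr_j^2\le1/2$.

For $j\in J_n$ we have $\lambda_j\ge\ell\geq n$. Hence $\varphi(\lambda_1+\lambda_j)\le1/\lambda_j$, $\varphi(2\lambda_j)\ge c/\lambda_j$ and $\varphi(2\lambda_1)\ge c/n$. It follows that
\[
r_j^2\le C\kappa^2\,n\,\ell^{2\gamma-2\beta-1}=C\kappa^2/n .
\]
If $\tau'$ differs from $\tau$ only at this index $j$, the Kullback--Leibler divergence between $\PP_\tau$ and $\PP_{\tau'}$ equals
\[
\frac{2nr_j^2}{1-\sum_kr_k^2}\le4C\kappa^2 .
\]
Fix $\kappa$ so small that this is at most $1/2$. By Pinsker's inequality, the total variation distance is then at most $1/2$.

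Now let the $\tau_j$ be independent and uniformly distributed. For $j\in J_n$, the sign of $\langle\hat V_ne_1,e_j\rangle$ differs from $\tau_j$ with probability at least $1/4$. The proportion of wrong signs in $J_n$ is therefore at least $1/8$ with probability at least $1/8$. On that event $\|\hat V_n-Q_\tau\|\ge c_0^2w_n\theta\sqrt{N/8}$. Writing $\nu_0=2\beta/(1+2\beta-2\gamma)$, so that $\ell^{-\beta}=n^{-\nu_0}$, we obtain
\begin{equation}\label{Assouad}
\EE_\tau\Big[\PP_\tau\big[\|\hat V_n-Q_\tau\|\ge c\,w_nn^{-\nu_0}\big]\Big]\ge\frac18,
\end{equation}
where $\EE_\tau$ averages over the signs and $c$ does not depend on $n$, $\mathcal M$ or the weights.

\emph{Step 4: conclusion.} Taking $\mathcal M=\{n\}$ and $w_n=1$ in \eqref{Assouad}, and combining this with Step 1, proves (i).

If $\beta+\gamma<1/2$, then $\nu_0<1/2$. Choose $\mathcal M=\{n_1<n_2<\cdots\}$ so sparse that the blocks are disjoint and $2^{-k}n_k^{1/2-\nu_0}\ge k$, and put $w_{n_k}=2^{-k}$. By \eqref{Assouad} and the reverse Fatou lemma, there is a sequence of signs $\tau$ with
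\[
\limsup_{k\to\infty}\PP_\tau\big[\sqrt{n_k}\,\|\hat V_{n_k}-Q_\tau\|\ge ck\big]\ge\frac18 .
\]
The volatility $\sigma=Q_\tau^{1/2}$ proves (ii).
\end{proof}

\end{document}
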